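# A short passage from zero correlations to the variance of generalised primes

Claude

*Autonomous unpublished manuscript*

## Abstract

Smith's thesis [S] deduces the variance of a generalised von Mangoldt function over short intervals from the pair correlation of the zeros of a function in the Selberg class. A shorter proof of its four theorems is given here, under the same hypotheses and in the same ranges. For multiplicative intervals it consists of one partial summation over pairs of zeros and one differencing of a monotone function. For fixed intervals it consists of one change of variables, used twice. One error exponent is improved, and a lower order constant in Theorem 1 of [S] is corrected.

## Notation

The function $F$ is a fixed member of the Selberg class. As in [S], **its non-trivial zeros are assumed throughout to have real part $1/2$**. They are written $\rho=1/2+i\gamma$ and counted with multiplicity. In a sum over pairs of zeros, $u=\gamma-\gamma'$. Euler's constant is $\gamma_0$, and $\|x\|$ is the distance from $x$ to the nearest integer.

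Implied constants may depend on $F$ and on all fixed parameters. An estimate holds "uniformly for $f\ll g$" if it holds uniformly for $f\le Kg$, for each fixed $K$.

# 1 Introduction

## 1.1 The Selberg class

A function $F$ in the Selberg class is a Dirichlet series with an Euler product and with coefficients $O_\epsilon(n^\epsilon)$. If $m\ge0$ is its polar order at $s=1$, then $(s-1)^mF(s)$ is entire of finite order. There is a functional equation relating $s$ to $1-s$, with gamma factor $Q^s\prod_j\Gamma(\lambda_js+\mu_j)$, where $\lambda_j>0$ and $\Re\mu_j\ge0$. The degree and conductor are $d=2\sum_j\lambda_j$ and $\mathfrak q=(2\pi)^dQ^2\prod_j\lambda_j^{2\lambda_j}$. The Euler product axiom gives, for $\Re s>1$,
$$-\frac{F'}{F}(s)=\sum_{n\ge1}\frac{\Lambda(n;F)}{n^s},\qquad \Lambda(n;F)\ll n^{1/2}.$$

With $E(x)=\sum_{n\le x}\Lambda(n;F)-mx$, the two variances are
$$Var^{mul}(X,\delta;F)=\frac1X\int_1^X|E(x+\delta x)-E(x)|^2\,dx,$$
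$$Var^{fix}(X,h;F)=\frac1X\int_1^X|E(x+h)-E(x)|^2\,dx.$$
They are to be related to
$$\mathcal F(X,T;F)=\sum_{|\gamma|,|\gamma'|\le T}X^{iu}w(u),\qquad w(u)=\frac4{4+u^2}.$$

## 1.2 Pair correlation and primes in short intervals

Montgomery introduced $\mathcal F$ for the Riemann zeta function in [M], and Murty and Perelli carried it over to the Selberg class in [MP]. For the zeta function, Goldston and Montgomery showed in [GM] that the conjectured leading behaviour of $\mathcal F$ is equivalent to that of the variances. Lower order terms were added by Chan in [C], and the error terms were refined by Languasco, Perelli and Zaccagnini in [LPZ1]. The extension to the Selberg class, where a second regime appears when $d>1$, is due to Bui, Keating and Smith [BKS] and is the subject of chapter 3 of [S].

These proofs, and the later one in [LPZ2], follow the route of [GM]. First $\mathcal F$ is converted into an integral of $|\sum_\gamma X^{i\gamma}/(1+(t-\gamma)^2)|^2$. An Abelian lemma inserts a weight, which is then moved inside the sum over zeros. Plancherel's formula gives an exponentially smoothed variance, and a Tauberian lemma gives the variance over a block such as $[X,2X]$. In [S] this lemma is quoted from [LPZ1]. The blocks are then summed dyadically. Fixed intervals require explicit integrations over three regions, a second dyadic sum and a further bound of Saffari and Vaughan [SV].

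Two observations shorten this route.

* If each pair of zeros is weighted by a function of $\max(|\gamma|,|\gamma'|)$, the double sum is exactly a Stieltjes integral against $\mathcal F$. The integral over $t$ and Plancherel's formula are then unnecessary.
* The weight factorises as $w(u)=\frac{2}{2+iu}\cdot\frac{2}{2-iu}$. The first factor is already present in the variance with a sharp cut-off, and one more integration supplies the second. A single differencing undoes that integration, and replaces both the Tauberian lemma and the dyadic sum.

The remaining ingredients are borrowed. The sum $S$ below and the integration against Fejér's kernel come from [GM], with the lower order constant as in [C]. Identity (2.7) is an integrated form of the representation of such double sums as mean squares with weight $e^{-2|y|}$, used in [HB] and [GM]. Differencing a monotone function is the classical way to recover $\psi(x)$ from its integral. The upper bound in Lemma A and the substitution in (2.10) go back to [SV], and the comparison of neighbouring interval lengths to [GM].

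## 1.3 Outline of results

The two regimes are treated together by allowing arbitrary fixed real numbers $\alpha,\beta,b$.

### Theorem I

*Let $1\le A_1<A_2$ and $c>0$, and suppose that*
$$\mathcal F(X,T;F)=\frac T\pi\big(\alpha\log X+\beta\log T-\beta+b\big)+O(T^{1-c})\tag{1.1}$$
*uniformly for $T^{A_1}\ll X\ll T^{A_2}$. Fix $1/A_2<B_1\le B_2<1/A_1$. Then, uniformly for $X^{-B_2}\ll\delta\ll X^{-B_1}$,*
$$\begin{aligned}Var^{mul}(X,\delta;F)={}&\frac12\delta X\Big(\alpha\log X+\beta\log\frac1\delta+b+(1-\gamma_0)\beta-\frac\alpha2\Big)+O\big(\delta^{1+c/2}X(\log X)^{1/2}\big)\\&+O\Big(\delta X(\log X)^3\big((\delta X^{1/A_2})^{1/2}+(\delta X^{1/A_1})^{-1/2}\big)\Big).\end{aligned}$$

### Theorem II

*Let $0<B_1<B_2\le B_3<1$ and $c>0$, and suppose that*
$$Var^{mul}(X,\delta;F)=\frac12\delta X\Big(\alpha\log X+\beta\log\frac1\delta+b\Big)+O(\delta^{1+c}X)\tag{1.2}$$
*uniformly for $X^{-B_3}\ll\delta\ll X^{-B_1}$. Then, uniformly for $X^{1-B_3}\ll h\ll X^{1-B_2}$,*
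$$\begin{aligned}Var^{fix}(X,h;F)={}&h\Big(\alpha\log X+\beta\log\frac Xh+b-\beta-\frac\alpha2\Big)\\&+O\Big(h(\log X)^4\big((h/X)^{c/3}+(hX^{-(1-B_1)})^{1/(3(1-B_1))}\big)\Big).\end{aligned}$$

### Remarks

The four theorems of [S] are the following cases.

| In [S] | Here | $\alpha$ | $\beta$ | $b$ | Main term obtained |
|---|---|---|---|---|---|
| Theorem 1 | I | $1$ | $0$ | $0$ | $\frac14\delta X(2\log X-1)$ |
| Theorem 2 | I | $0$ | $d$ | $\log\mathfrak q-d\log2\pi$ | $\frac12\delta X\big(d\log\frac1\delta+\log\mathfrak q+d(1-\gamma_0-\log2\pi)\big)$ |
| Theorem 3 | II | $1$ | $0$ | $-\frac43\log2$ | $\frac16h(6\log X-3-8\log2)$ |
| Theorem 4 | II | $0$ | $d$ | $\log\mathfrak q+d(1-\gamma_0-\log2\pi)$ | $h\big(d\log\frac Xh+\log\mathfrak q-d(\gamma_0+\log2\pi)\big)$ |

In the second row the condition $A_1>d$ gives $A_1>1$, because $d\ge1$ apart from the trivial case $F=1$ [CG]. There are three differences from the printed statements.

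**1. The constant in Theorem 1 of [S] is incorrect.** The main term is given there, and in Theorem A2 of the arXiv version of [BKS], as $\frac16\delta X(3\log X-4\log2)$. By Theorem I this fails for every $F$ satisfying the hypothesis. The slip is that $\log x$ is treated as constant on $[X,2X]$ when the Tauberian lemma is applied. That block contributes
$$\int_X^{2X}\delta x\log x\,dx=\delta X^2\Big(\frac32\log X+2\log2-\frac34\Big),$$
and restoring the last two terms to the dyadic sum gives the entry in the table. Theorem 3 of [S] is a correct implication. However, the value supplied by pair correlation is $b=-1/2$, for which the main term of $Var^{fix}$ is $h(\log X-1)$.

**2. One exponent is improved.** The power of the large quantity $\delta X^{1/A_1}$ is $-1/2$ in place of $-2A_1/(4A_1+1)$. Theorems 2 and 4 of [S] also contain misprints: a missing factor $X$, an $A_2$ for $A_1$, and a superfluous factor $X$. Their intended forms, Theorems A1 and C1 of [BKS], are the ones recovered here.

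**3. The dependence on $c$ is made explicit.** The first error in Theorem I carries a factor $(\log X)^{1/2}$ which is not printed in [S]. There $c$ is an unspecified positive constant. Decreasing it by any amount preserves the hypothesis and absorbs this factor. The printed term $O(\delta^{1+c/2}X)$ is therefore obtained for every admissible $c$ except the largest, if a largest exists.

At that endpoint the bound without the logarithm is not claimed, and the proof in [S] does not give it either. The Tauberian lemma used there takes the square root of a *relative* error $\delta^c/\log X$, which produces the same factor. See also section 3.

# 2 Generalised primes in short intervals

## 2.1 The explicit formula

Two standard facts about $F$ are needed. The first is that $O(\log(|t|+2))$ ordinates lie in $[t,t+1]$. Consequently, for $Z\ge2$,
$$\sum_{|\gamma|\le Z}\frac1{1+|t-\gamma|}\ll(\log Z)^2\qquad(|t|\le Z).\tag{2.1}$$
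The second is the explicit formula. For $x,Z\ge2$,
$$E(x)=-\sum_{|\gamma|\le Z}\frac{x^\rho}\rho+g(x)+R(x),\qquad R(x)\ll\frac{x^2(\log Z)^2}{Z}+x^{1/2}\min\Big(1,\frac x{Z\|x\|}\Big),\tag{2.2}$$
where $g$ is independent of $Z$ and $g'(x)\ll1/x$. Its derivation is recalled in the appendix.

Given $X\ge2$ and $0<\delta\le1$, put
$$Z=(X/\delta)^3,\qquad L=\log Z,\qquad\kappa=\log(1+\delta).$$
In sections 2.1 and 2.2 all sums over zeros are restricted to ordinates in $[-Z,Z]$, so they are finite. Define
$$a(s)=\frac{(1+\delta)^s-1}s=\int_0^\kappa e^{sy}\,dy,\qquad S(x)=\sum_\gamma a(\rho)x^\rho,\qquad W(x)=\int_0^x|S(y)|^2\,dy.$$
The two expressions for $a$ show that
$$a(s)\ll\min(\delta,1/|s|),\qquad a'(s)\ll\delta^2\qquad(0\le\Re s\le1/2).\tag{2.3}$$
Expanding the square gives
$$W(x)=\sum_{\gamma,\gamma'}a(\rho)\overline{a(\rho')}\,\frac{x^{2+iu}}{2+iu}.\tag{2.4}$$
The first lemma compares $W$ with $V(X,\delta)=X\,Var^{mul}(X,\delta;F)$.

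### Lemma A

*For $X\ge2$ and $0<\delta\le1$,*
$$V(X,\delta)=W(X)+O(\delta X^{3/2}L^3).\tag{2.5}$$
*For all $X\ge1$ and $\delta>0$,*
$$V(X,\delta)\ll\delta X^2\log^4\big(X(\delta+1/\delta)\big).\tag{2.6}$$

#### Proof

Suppose first that $X\ge2$ and $\delta\le1$. By (2.3), $\sum_\gamma|a(\rho)|^2\ll\delta L$. Inserting $2|a(\rho)a(\rho')|\le|a(\rho)|^2+|a(\rho')|^2$ into (2.4) and using (2.1) gives $W(x)\ll\delta x^2L^3$ for all $x>0$.

By (2.2),
$$\int_2^X|E(x+\delta x)-E(x)+S(x)|^2\,dx\ll\delta^2X+\int_2^{2X}|R(x)|^2\,dx\ll\delta^2X+\frac{X^5L^4}{Z^2}+\frac{X^3}Z\ll\delta X.$$
For the range $x\le2$, note that $W(2)\ll\delta L^3$. Also $V(2,\delta)\ll\delta$, since its integrand is bounded and is $O(\delta^2)$ outside a set of measure $O(\delta)$. The triangle inequality in $L^2$ now gives
$$V(X,\delta)^{1/2}=W(X)^{1/2}+O\big((\delta XL^3)^{1/2}\big).$$
Squaring proves (2.5), and (2.6) follows in this range.

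If $X<2$ and $\delta\le1$, then (2.6) follows from $V(2,\delta)\ll\delta$. If $\delta>1$, it follows from $E(x)\ll x^{1/2}\log^22x$, which is (2.2) with $Z=x^2$. $\square$

## 2.2 $Var^{mul}(X,\delta;F)$

Assume the hypotheses of Theorem I and let $X$ be large, so that $L\asymp\log X$. It may be supposed that $c\le1$, because for $c=1$ the first error term of the theorem is already absorbed by the second.

Since $\int_x^\infty y^{iu-3}\,dy=x^{iu-2}/(2-iu)$, integrating (2.4) term by term gives the exact identity
$$4x^2\int_x^\infty W(y)\frac{dy}{y^5}=\sum_{\gamma,\gamma'}a(\rho)\overline{a(\rho')}\,x^{iu}w(u)=:G(x).\tag{2.7}$$
The sum $G$ will be evaluated, and $W$ then recovered from it. Put
$$T_0=X^{1/A_2},\qquad T_1=X^{1/A_1},\qquad\mathcal E=\delta^c+L^4\Big(\delta T_0+\frac1{\delta T_1}\Big),$$
$$C=\beta\log\frac1\delta+b+(1-\gamma_0)\beta.$$
In the given range of $\delta$, $\mathcal E$ is bounded by a fixed negative power of $X$.

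### Lemma B

*Uniformly for $X/2\le x\le2X$,*
$$G(x)=\delta(\alpha\log x+C)+O(\delta\mathcal E).$$

#### Proof

Let $k(t)=|a(it)|^2=\kappa^2\phi(\kappa t)$, where $\phi(v)=2(1-\cos v)/v^2$. Then $k$ is even, and
$$k(t)\ll\min(\delta^2,t^{-2}),\qquad k'(t)\ll\delta\min(\delta^2,t^{-2}).\tag{2.8}$$
By (2.3), both $a(\rho)$ and $a(\rho')$ are $a(i\gamma)+O(\delta^2(1+|u|))$. Hence
$$a(\rho)\overline{a(\rho')}-k(\gamma)=a(\rho)\overline{\big(a(\rho')-a(i\gamma)\big)}+\big(a(\rho)-a(i\gamma)\big)\overline{a(i\gamma)}\ll\frac{\delta^2(1+|u|)}{1+|\gamma|}.$$
Use this when $|\gamma|\ge|\gamma'|$, and the symmetric estimate otherwise. Since $(1+|u|)w(u)\ll1/(1+|u|)$, two applications of (2.1) give
$$G(x)=\sum_{\gamma,\gamma'}k(M)\,x^{iu}w(u)+O(\delta^2L^4),\qquad M=\max(|\gamma|,|\gamma'|).$$

By (2.1) and (2.8), the pairs with $M\le T_0$ or $M>T_1$ contribute
$$\ll L^2\Big(\sum_{|\gamma|\le T_0}\delta^2+\sum_{|\gamma|>T_1}\gamma^{-2}\Big)\ll L^3\Big(\delta^2T_0+\frac1{T_1}\Big)\ll\delta\mathcal E.$$
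Now $\mathcal F(x,T;F)$ is the sum of $x^{iu}w(u)$ over the pairs with $M\le T$, and $T_1\le Z$. Therefore
$$G(x)=\int_{(T_0,T_1]}k(T)\,d_T\mathcal F(x,T;F)+O(\delta\mathcal E).$$

For $T_0\le T\le T_1$, hypothesis (1.1) reads
$$\mathcal F(x,T;F)=\frac1\pi\int_0^T(\alpha\log x+\beta\log t+b)\,dt+r(T),\qquad r(T)\ll T^{1-c}.$$
Integrating by parts and using (2.8), the contribution of $r$ is
$$\ll\sup_{T>0}T^{1-c}\min(\delta^2,T^{-2})+\delta\int_0^\infty T^{1-c}\min(\delta^2,T^{-2})\,dT\ll\delta^{1+c}.$$
The integral of the main term may be extended to $(0,\infty)$ at a cost of $O(L(\delta^2T_0+1/T_1))$. It then equals
$$\frac\kappa\pi\int_0^\infty\phi(v)\Big(\alpha\log x+\beta\log\frac v\kappa+b\Big)dv=\kappa\Big(\alpha\log x+\beta\log\frac1\kappa+b+(1-\gamma_0)\beta\Big),$$
by the classical integrals $\int_0^\infty\phi(v)\,dv=\pi$ and $\int_0^\infty\phi(v)\log v\,dv=\pi(1-\gamma_0)$. Replacing $\kappa$ by $\delta$ costs $O(\delta^2L)$. $\square$

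### Proof of Theorem I

Let
$$W_0(y)=\frac12\delta y^2\Big(\alpha\log y+C-\frac\alpha2\Big),\qquad\text{so that}\qquad4x^2\int_x^\infty W_0(y)\frac{dy}{y^5}=\delta(\alpha\log x+C).$$
Put $D=W-W_0$. By (2.7) and Lemma B, $\int_x^\infty D(y)y^{-5}\,dy\ll\delta X^{-2}\mathcal E$ for $X/2\le x\le2X$. Subtracting two such estimates gives
$$\int_{x_1}^{x_2}D(y)\frac{dy}{y^5}\ll\delta X^{-2}\mathcal E\qquad(X/2\le x_1\le x_2\le2X).\tag{2.9}$$

Let $0<\eta\le1/2$. The function $W$ is non-decreasing, and $W_0'\ll\delta XL$ on $[X/2,2X]$. Hence
$$D(X)\le D(y)+O(\eta\delta X^2L)\qquad\text{for }X\le y\le(1+\eta)X,$$
$$D(X)\ge D(y)-O(\eta\delta X^2L)\qquad\text{for }(1-\eta)X\le y\le X.$$
Average each inequality against $y^{-5}\,dy$, which gives each interval mass $\asymp\eta X^{-4}$. By (2.9),
$$D(X)\ll\delta X^2\Big(\frac{\mathcal E}\eta+\eta L\Big).$$
Choosing $\eta=(\mathcal E/L)^{1/2}$ and applying (2.5) gives
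$$V(X,\delta)=W_0(X)+O\big(\delta X^2(L\mathcal E)^{1/2}\big)+O(\delta X^{3/2}L^3).$$
As $A_1\ge1$, the last term is $O(\delta X^2L^3(\delta T_1)^{-1/2})$. Division by $X$ gives the theorem. $\square$

## 2.3 $Var^{fix}(X,h;F)$

The substitution $t=\delta x$ carries $dt/t$ to $d\delta/\delta$. So, for $f$ non-negative or absolutely integrable,
$$\int_{t_1}^{t_2}\!\int_{x_1}^{x_2}f(x,t)\,dx\,\frac{dt}t=\int_0^\infty\!\int_{I(\delta)}f(x,\delta x)\,dx\,\frac{d\delta}\delta,\qquad I(\delta)=[x_1,x_2]\cap\Big[\frac{t_1}\delta,\frac{t_2}\delta\Big].\tag{2.10}$$
The expected main term will be subtracted before (2.10) is applied, so that the right hand side has only to be bounded.

### Proof of Theorem II

Let $X$ be large, and now put
$$L=\log X,\qquad Y=h^{1/(1-B_1)},\qquad\mathcal E=(h/X)^c+Y/X,\qquad\eta=\mathcal E^{2/3},\qquad H=\eta h.$$
Then $1\le h\le Y\le X$ and $1/X\le\mathcal E\le\eta\le1$. Define
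$$p(x,t)=t\Big(\alpha\log x+\beta\log\frac xt+b+\frac\alpha2\Big).$$
Hypothesis (1.2) says that
$$V(x,\delta)=\int_0^xp(y,\delta y)\,dy+O(\delta^{1+c}x^2)\qquad(x^{-B_3}\ll\delta\ll x^{-B_1}).\tag{2.11}$$
It has to be shown that $X\,Var^{fix}(X,h;F)=P+O(hXL^4\mathcal E^{1/3})$, where
$$P=\int_0^Xp(x,h)\,dx=hX\Big(\alpha\log X+\beta\log\frac Xh+b-\beta-\frac\alpha2\Big).$$
The length of the interval is averaged over $[h,h+H]$, using the notation
$$\langle f\rangle=\frac1{\log(1+\eta)}\int_h^{h+H}\!\int_1^Xf(x,t)\,dx\,\frac{dt}t.$$

*The averaged variance.* Apply (2.10) on this rectangle to $f(x,t)=|E(x+t)-E(x)|^2-p(x,t)$. The interval $I(\delta)$ is empty unless $h/X\le\delta\le2h$.

If $\delta\le h/Y$, each endpoint $x$ of $I(\delta)$ satisfies $Y\le x\le X$ and $x\asymp h/\delta$. Since $x^{1-B_3}\ll h\le x^{1-B_1}$, (2.11) applies at both endpoints, and the inner integral is $O(h^2\delta^{c-1})$.

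If $\delta>h/Y$, use $I(\delta)\subset[1,2h/\delta]$. By (2.6) and the trivial bound for $p$, the inner integral is $O(h^2L^4/\delta)$.

Together these give
$$\eta\langle f\rangle\ll h^2\int_{h/X}^{h/Y}\delta^{c-1}\frac{d\delta}\delta+h^2L^4\int_{h/Y}^\infty\frac{d\delta}{\delta^2}\ll L\big(hX(h/X)^c+hY\big)+hYL^4\ll hXL^4\mathcal E,$$
where $\delta^{c-1}$ has been bounded by the sum of its values at the two endpoints. Moreover $p(x,t)=p(x,h)+O(HL)$ on the rectangle, and $\int_0^1p(x,h)\,dx\ll hL$. Thus $\langle p\rangle=P+O(\eta hXL)$, and
$$N_1:=\big\langle|E(x+t)-E(x)|^2\big\rangle=P+O\big(hXL^4\mathcal E^{1/3}\big).\tag{2.12}$$
In particular $N_1\ll hXL^4$.

*Removing the average.* Let $N_2=\langle|E(x+t)-E(x+h)|^2\rangle$. Substitute $y=x+h$ and $s=t-h$, and note that $1/(t\log(1+\eta))\ll1/H\le1/s$. Then (2.10) and (2.6) give
$$\begin{aligned}N_2&\ll\int_0^H\!\int_h^{2X}|E(y+s)-E(y)|^2\,dy\,\frac{ds}s\le\int_0^\eta V\big(\min(2X,H/\delta),\delta\big)\frac{d\delta}\delta\\&\ll\int_0^1\min(X,H/\delta)^2\log^4(X/\delta)\,d\delta\ll HXL^4,\end{aligned}$$
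where the last step uses $H\ge1/X$.

Finally, $X\,Var^{fix}(X,h;F)=\langle|E(x+h)-E(x)|^2\rangle$. By the Cauchy–Schwarz inequality and (2.12), this is
$$N_1+O\big((N_1N_2)^{1/2}+N_2\big)=N_1+O(\eta^{1/2}hXL^4)=P+O(hXL^4\mathcal E^{1/3}).\qquad\square$$

# 3 Outlook

The differencing in section 2.2 extracts all that Lemma B and monotonicity can give. In both regimes $W_0'\asymp\delta X\log X$ near $X$. Add to $W_0$ a triangular bump centred at $X$, of width $\eta X$ and of height a small multiple of $\eta\delta X^2\log X$. The result is still increasing there, and the left hand side of (2.7) changes by only $O(\eta^2\delta\log X)$.

With $\eta^2=\delta^c/\log X$ this change is within the error of Lemma B, while the value at $X$ moves by $\asymp\delta^{1+c/2}X^2(\log X)^{1/2}$. Any reduction of the first error term in Theorem I, even by its logarithm, would therefore need information beyond the smoothed variance and positivity.

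# Appendix: the explicit formula in the Selberg class

The argument is that of chapters 15–17 of [D]. The Hadamard product, the functional equation and Stirling's formula give the count of zeros in section 2.1, together with
$$\frac{F'}F(\sigma+it)=\sum_{|\gamma-t|\le1}\frac1{\sigma+it-\rho}+O(\log|t|)$$
for $-1\le\sigma\le2$ and $|t|$ large. They also give $F'/F(s)\ll\log2|s|$ for $\Re s\le-1$, provided $s$ stays a fixed distance from the trivial zeros.

For bounded $Z$, (2.2) is trivial. Changing $Z$ by $O(1)$ alters the sum over zeros by $O(x^{1/2}\log Z/Z)$. It may therefore be assumed that $Z$ is large and that $\pm Z$ are at distance $\gg1/\log Z$ from every ordinate.

Since $\Lambda(n;F)\ll n^{1/2}$, Perron's formula on the segment $[2-iZ,2+iZ]$ has error
$$\ll\sum_{n\ge1}n^{1/2}\Big(\frac xn\Big)^2\min\Big(1,\frac1{Z|\log(x/n)|}\Big)\ll\frac{x^2}Z+x^{1/2}\min\Big(1,\frac x{Z\|x\|}\Big).$$
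Move the segment to $\Re s=-\infty$ through abscissae that stay a fixed distance from the trivial zeros. The horizontal sides contribute $O(x^2(\log Z)^2/Z)$. The residues of $-\frac{F'}F(s)\frac{x^s}s$ are $mx$, the terms $-x^\rho/\rho$, and
$$g(x)=c_0+c_1\log x-\sum_{\omega\ne0}\frac{x^\omega}\omega.$$
Here $c_0+c_1\log x$ is the residue at $s=0$, and $\omega$ runs over the points $-(n+\mu_j)/\lambda_j$ with $n\ge0$. For $x\ge2$ the sum $\sum_\omega|x^\omega|$ is bounded by finitely many convergent geometric series. Hence $g'(x)\ll1/x$, and (2.2) follows.
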